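\documentclass[showpacs,floatfix,aps,prl,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Rapidly Evolving Fundamental Constants and Metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{abstract}
If dark matter is a light scalar field, the fine structure constant
$\alpha$ may change faster than a material standard can adjust. How do
$c$, $\hbar$ and $e$ evolve then? The power laws of Ignatiev and Carson
assume instantaneous adjustment, and later dynamical treatments rest on
linear elasticity.

We derive evolution laws that hold at any rate and amplitude, for
non-relativistic quantum standards of any shape. The power laws are exact
for all lengths in a material ruler if and only if $1/\alpha$ is linear
in time. For other histories we bound their error non-perturbatively. For
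small oscillations we obtain relations that contain no property of the
material. When the radius of gyration of a lossless body is the length
standard and a molecular clock is the time standard, $c$ varies with the
sign opposite to the power law over exactly half an octave of frequencies
in total. With or without losses, the gain of such a ruler cannot exceed
$(\omega_2+\omega_1)/(\omega_2-\omega_1)$ throughout a band
$[\omega_1,\omega_2]$, and this limit is sharp.
\end{abstract}
\maketitle

Quasar absorption spectra once hinted at a slow drift of the fine
structure constant \cite{webb}, but no variation has been established;
Ref.~\cite{uzan} reviews the evidence. Much shorter time scales are now
also under study. Light scalar dark matter would make $\alpha$ oscillate
\cite{aht}, and comparisons of cavities and atoms look for this effect at
$10^4$--$10^8$~Hz \cite{sav,ant0}.

Whether a change of $\alpha=e^2/\hbar c$ belongs to $c$, $\hbar$ or $e$
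depends on the units \cite{duff}. Ignatiev and Carson \cite{ic1,ic2}
answered the question for fixed units. If the second is proportional to
$\hbar/m_e\alpha^nc^2$ and the centimetre to $\hbar/m_e\alpha^lc$, then
\be\label{static}
c\propto\alpha^{l-n},\qquad \hbar\propto\alpha^{2l-n},\qquad
e\propto\alpha^{(1+3l-2n)/2}.
\ee
A solid bar has $l=1$. Cavity, molecular and caesium clocks have $n=1$,
$2$ and $4$ \footnote{Ref.~\cite{ic2} lists $n=3$ for caesium. The
hyperfine frequency scales as $\alpha^4m_ec^2/\hbar$ at fixed mass
ratios, so we use $n=4$, as in Ref.~\cite{ic1}.}.

Later work has supplied relativistic corrections to these indices
\cite{dfw,kb,pas}, still assuming that the standards adjust instantly.
Antypas {\em et al.} \cite{ant} pointed out that this fails for fast
variations, and described the slow and fast limits. Between the limits
the best available description is linear elasticity. Arvanitaki,
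Dimopoulos and Van Tilburg \cite{adv} observed that a small oscillation
of $\alpha$ acts on a solid as an isotropic tidal force. Manley {\em et
al.} \cite{man} gave the mode equations for any geometry, and Savalle
{\em et al.} \cite{sav} summed the modes of a uniform bar. These results
are of first order in the amplitude and treat the solid as classical and
harmonic. Here we remove these restrictions, find exactly when
Eq.~(\ref{static}) holds, and derive limits on the response that apply to
all materials at once.

As in Ref.~\cite{ic2}, the units are held fixed by definition, mass
ratios are constant, and the gram is a fixed multiple of $m_e$. We
calculate with $\hbar=c=m_e=1$, in a laboratory that is inertial in these
units, and convert to CGS units afterwards. The function $\alpha(t)>0$ is
smooth, uniform in space, and otherwise arbitrary. The standards are
specified by three postulates:

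1. A standard is an isolated non-relativistic system of $N$ particles. In
mass-weighted internal coordinates $x\in R^d$, $d=3N-3$, its Hamiltonian
is
\be\label{H}
H(t)=\tfrac12p^2+\alpha^2U(\alpha x).
\ee
For electrons and nuclei $U$ is the Coulomb potential with unit
elementary charge, and the last term is just $\alpha U(x)$. We also allow
a smooth confining interatomic potential, harmonic or not, which
describes a body of given shape. Its dependence on $\alpha$ has the form
(\ref{H}) on dimensional grounds.

2. A ruler starts in equilibrium: its density matrix is a non-increasing
function of $H(0)$. This covers the ground level and, for confining $U$,
any temperature. If $\dot\alpha(0)\ne0$, the ruler is also given the
velocity field $-(\dot\alpha/\alpha)x$ that the static law prescribes.

3. The length of the ruler is $L\propto\av{|Px|^2}^{1/2}$, where $P$ is
an orthogonal projector. The choice $P=1$ gives the radius of gyration. A
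projector of rank three gives the distance between two notches, that is,
between the centres of mass of two marked groups of atoms.

Relativistic corrections and radiation are thus neglected. We assume that
$P$ respects the statistics of the particles and that the mean values
used below are finite.

The dependence on $\alpha$ can be moved into a single term. Introduce
atomic coordinates and time, $y=\alpha x$ and $d\tau=\alpha^2dt$. Let a
prime denote $d/d\tau$, let $h=\alpha'/\alpha$, and from now on let $p$
be conjugate to $y$. Substituting $\psi(x,t)=\alpha^{d/2}\chi(y,\tau)$ in
the Schr\"odinger equation gives
\be\label{chi}
i\chi'=(H_0+hD)\chi,\qquad H_0=\tfrac12p^2+U(y),\qquad
D=\tfrac12(y\cdot p+p\cdot y).
\ee
Since $H_0+hD=\frac12(p+hy)^2+U-\frac12h^2y^2$, the further substitution
$\chi=e^{-ihy^2/2}\phi$ gives
\be\label{phi}
i\phi'=\left(H_0+\tfrac12\kappa\,y^2\right)\phi,\qquad
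\kappa=-h'-h^2=-\frac{\alpha''}{\alpha}
=\frac1{\alpha^3}\frac{d^2}{dt^2}\frac1\alpha .
\ee
This transformation is known from the theory of scale-dependent
potentials \cite{bk,dmn} and of a varying Newton constant
\cite{vin,dgh}. Here it shows that the tidal picture of Ref.~\cite{adv}
is exact in atomic variables.

All mean values below refer to Eq.~(\ref{phi}). By the second postulate
its initial state is $\rho_0=f(H_0)$, with $f$ non-increasing. Such a
state is passive: no unitary transformation lowers its mean energy
\cite{pw}. Put
\be
Q=y^2,\quad A=|Py|^2,\quad R=\av{Q}^{1/2},\quad R_P=\av{A}^{1/2},\quad
\lambda=\frac{R_P(\tau)}{R_P(0)},\quad
\Lambda=\frac{R(0)}{R_P(0)} .
\ee
Then $L\propto\lambda/\alpha$ exactly. The number $\Lambda\ge1$ is a
lever ratio. It equals $1$ for the radius of gyration $r_g$. For notches
of reduced mass $m_r$ on a body of mass $M$ it equals
$(M/m_r)^{1/2}r_g/L$.

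In general, let the centimetre be proportional to $\lambda\alpha^{-l}$
and the second to $\sigma\alpha^{-n}$. The CGS values of $c$ and $\hbar$
are proportional to s/cm and s/(g\,cm$^2$), and $e^2=\alpha\hbar c$.
Therefore
\be\label{main}
c\propto\frac{\sigma}{\lambda}\,\alpha^{l-n},\qquad
\hbar\propto\frac{\sigma}{\lambda^2}\,\alpha^{2l-n},\qquad
e\propto\frac{\sigma}{\lambda^{3/2}}\,\alpha^{(1+3l-2n)/2}.
\ee
For a bar, $l=1$ and $\lambda$ is fixed by Eq.~(\ref{phi}). For a cavity
clock with a short light transit time, $n=1$ and $\sigma$ is the factor
$\lambda$ of its spacer. For a ruler defined by a wavelength, $\lambda$
is the factor $\sigma$ of the transition used. The hyperfine interaction
lies outside Eq.~(\ref{H}), so for caesium we simply assume $\sigma=1$.
The content of Eq.~(\ref{main}) is in the following five results on
$\sigma$ and $\lambda$.

(i) {\em An atomic or molecular clock has $n=2$ and $\sigma=1$ to first
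order in the amplitude, however fast $\alpha$ varies.}

Let the clock be prepared and read out in two instantaneous eigenstates
$\chi_1,\chi_2$, with energies $E_1,E_2$ in atomic units, that differ in
parity or angular momentum. The operator $D$ conserves both, so the two
components evolve separately. Let $v=\int_0^\tau|h|\,ds$ be the total
variation of $\ln\alpha$, and put $g_k=\|D\chi_k\|$. If
$\chi(0)=\chi_k$, Duhamel's formula applied to Eq.~(\ref{chi}) gives
$\|\chi-e^{-iE_k\tau}\chi_k\|\le g_kv$. Since $2D=i[H_0,Q]$, we have
$\av{\chi_k|D|\chi_k}=0$. The amplitude
$C_k=e^{iE_k\tau}\av{\chi_k|\chi}$ therefore obeys
\be
|C_k'|=|h|\,\big|\av{D\chi_k|\chi-e^{-iE_k\tau}\chi_k}\big|\le g_k^2vv',
\qquad |C_k-1|\le\tfrac12g_k^2v^2 .
\ee
While these bounds are below $1$, the clock phase differs from
$(E_2-E_1)\int\alpha^2dt$ by at most
$\sum_k\arcsin(g_k^2v^2/2)$. This proves (i).

Rulers behave differently. Let $W=\av{H_0}_\tau-\av{H_0}_0$ be the
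absorbed energy, and $D_P=\frac12(p\cdot Py+Py\cdot p)$. The Heisenberg
equations are
\be\label{heis}
\av{A}'=2\av{D_P},\qquad W'=-\tfrac12\kappa\av{Q}',\qquad
\av{D}'=\av{p^2-y\cdot\nabla U}-\kappa\av{Q}.
\ee

(ii) {\em If $1/\alpha$ is linear in $t$, then $\lambda=1$ for every
$P$. Conversely, if $\lambda=1$ for $P=1$ throughout an interval $[0,t_1]$,
then $1/\alpha$ is linear on that interval.}

In the first case $\kappa=0$ and $\rho_0$ is stationary. This is the
analogue of Vinti's solvable case $G\propto1/t$ \cite{vin}. For the
converse, let $\av{Q}$ be constant. Then Eq.~(\ref{heis}) gives $W=0$,
$\av{D}=0$ and $\kappa\av{Q}=\av{p^2-y\cdot\nabla U}$. The state at time
$\tau$ is a unitary image of $\rho_0$ with the same energy. By passivity,
no dilation can lower that energy. The derivative of the energy under
dilations is $\pm\av{p^2-y\cdot\nabla U}$, which must therefore vanish.
Hence $\kappa=0$.

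In particular, once $\alpha$ has been constant, it cannot begin to vary
without violating Eq.~(\ref{static}). For example, with a bar and a
molecular clock Eq.~(\ref{static}) makes $\hbar$ and $e$ constant, whereas
Eq.~(\ref{main}) gives $\hbar\propto\sigma\lambda^{-2}$ and
$e\propto\sigma\lambda^{-3/2}$. The violation can be bounded at any
amplitude.

(iii) {\em Let $Y''=|\kappa|Y$, with $Y(0)=1$ and $Y'(0)=0$. Every ruler
satisfies}
\be\label{b1}
|\lambda-1|\le\Lambda\,(Y-1).
\ee
{\em Suppose in addition that the ruler has stiffness $\Omega$, meaning
that $W\ge\frac12\Omega^2\delta^2$ whenever $R$ or $R_P$ has changed by
$\delta$. Put $K=\max_{[0,\tau]}|\kappa|+\int_0^\tau|\kappa'|\,ds$. If
$K<\Omega^2$, then, however long the evolution lasts,}
\be\label{b2}
|\lambda-1|\le\frac{2\Lambda K}{\Omega^2-K}.
\ee

To prove Eq.~(\ref{b1}), apply the unitary operator $e^{isA/2}$ to the
state at time $\tau$. It shifts $p$ by $sPy$, so passivity requires
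$W+s\av{D_P}+\frac12s^2\av{A}\ge0$ for all real $s$. Hence
$\av{D_P}^2\le2W\av{A}$, and Eq.~(\ref{heis}) gives
\be\label{speed}
|R_P'|\le\sqrt{2W}.
\ee
For $P=1$, combining this with $W'=-\kappa RR'$ gives
$\sqrt{2W}\le\int_0^\tau|\kappa|R\,ds$. Thus $R-R(0)$ is at most the
double time integral of $|\kappa|R$. The function $R(0)Y$ satisfies the
same relation with equality, so Gronwall's inequality yields
$R\le R(0)Y$, and then $\sqrt{2W}\le R(0)Y'$. Integrating
Eq.~(\ref{speed}) now gives Eq.~(\ref{b1}).

To prove Eq.~(\ref{b2}), integrate $W'$ by parts:
\be
2W=-\kappa\,[R^2-R^2(0)]+\int_0^\tau\kappa'\,[R^2-R^2(0)]\,ds .
\ee
If $u$ is the maximum of $|R/R(0)-1|$ on $[0,\tau]$, then
$2W\le KR^2(0)\,u(2+u)$ on that interval. At the moment when the maximum
is reached, stiffness gives $\Omega^2u^2\le Ku(2+u)$. Hence
$u\le\bar u=2K/(\Omega^2-K)$. Since $K(2+\bar u)=\Omega^2\bar u$, we have
$2W\le\Omega^2R^2(0)\bar u^2$. Stiffness applied to $R_P$ then gives
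Eq.~(\ref{b2}).

A useful example is a set of springs with $P=1$,
\be\label{springs}
U=\tfrac12\sum_j\Omega_j^2(y_j-a_j)^2,\qquad
\av{y_j}''=-\Omega_j^2(\av{y_j}-a_j)-\kappa\av{y_j}.
\ee
For large rest lengths $a_j$ fluctuations are negligible, and
$\lambda=|\av{y}|/|a|$. If moreover $\Omega_j\to0$ and $\kappa\le0$, then
$\lambda\to Y$. So Eq.~(\ref{b1}) cannot be improved for $P=1$. The ground
state of the springs has stiffness $\Omega=\min\Omega_j$ \footnote{Let
$y_j$ have mean $m_j$ and spread $s_j$, and put
$\bar s_j^2=1/2\Omega_j$. The uncertainty relation gives
$2W\ge\sum_j\Omega_j^2[(m_j-a_j)^2+(s_j-\bar s_j)^2]$. Since
$R^2=\sum_j(m_j^2+s_j^2)$, the triangle inequality gives
$2W\ge\Omega^2[R-R(0)]^2$.}. In general stiffness is an extra hypothesis,
and it excludes evaporation. For a smooth drift over a Hubble time, the
right side of Eq.~(\ref{b2}) is of order $\Lambda\,\Delta\alpha/\alpha$
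times the squared ratio of the Hubble rate to $\Omega$. That ratio is
about $10^{-22}$ for a metre bar, so Eq.~(\ref{static}) is safe in
cosmology. For oscillations at acoustic frequencies it is not, and we turn
to this case.

(iv) {\em To first order in a variation
$\Delta\alpha\propto e^{-i\omega\tau}$, a material ruler has
$\Delta L/L=-l(\omega)\,\Delta\alpha/\alpha$, where the index is given by
a real measure $\nu$ on $E>0$:}
\be\label{index}
l(\omega)=\int\frac{E^2\,d\nu(E)}{E^2-\omega^2},\qquad
\int d\nu=1,\qquad \int|d\nu|\le\Lambda .
\ee
{\em In particular, $\nu$ is a probability measure when $P=1$.}

Real $\omega$ is understood as a limit from the upper half-plane. Write
$\alpha=\alpha_0(1+\epsilon)$ with $\epsilon(0)=\epsilon'(0)=0$, so that
$\kappa=-\epsilon''$ to first order. Let $E_j$ be the levels of $H_0$,
including any continuum, and let $f_j=f(E_j)$. The Kubo formula for
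Eq.~(\ref{phi}) is
\begin{align}
\lambda-1&=\int d\nu(E)\int_0^\tau\frac{\sin E(\tau-s)}{E}\,
\epsilon''(s)\,ds,\label{kubo}\\
\frac{d\nu}{dE}&=\frac1{2\av{A}_0}\sum_{E_k>E_j}(f_j-f_k)\,E\,
A_{jk}Q_{kj}\,\delta(E-E_k+E_j).
\end{align}
The measure is real because $H_0$, $A$ and $Q$ are real operators. For
real functions $B$ and $C$ of $y$, the energy-weighted sum rule \cite{blm}
states that
\be
(B,C)\equiv\sum_{E_k>E_j}(f_j-f_k)(E_k-E_j)B_{jk}C_{kj}
=\tfrac12\av{[B,[H_0,C]]}_0=\tfrac12\av{\nabla B\cdot\nabla C}_0 .
\ee
Hence $(A,Q)=(A,A)=2\av{A}_0$ and $(Q,Q)=2\av{Q}_0$. The value of $(A,Q)$
gives $\int d\nu=1$. The weights in the sum are non-negative, so the
Cauchy--Schwarz inequality gives $\int|d\nu|\le\Lambda$. Two integrations
by parts in Eq.~(\ref{kubo}) now yield
\be
\frac{\Delta L}{L}=\lambda-1-\epsilon
=-\int d\nu(E)\int_0^\tau E\sin E(\tau-s)\,\epsilon(s)\,ds .
\ee
Its Fourier--Laplace transform is Eq.~(\ref{index}). (A related sum rule
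for gravitational waves appears in Ref.~\cite{gw}.)

For $P=1$ the postulates impose nothing more on $\nu$, up to weak limits.
Indeed, linearizing Eq.~(\ref{springs}) for large $a_j$ gives weights
$a_j^2/|a|^2$ at $E=\Omega_j$, and these can be chosen freely. We do not
claim that purely Coulomb bodies realize every such $\nu$.

For a material ruler and small oscillations, then, Eq.~(\ref{main}) reads
\be\label{lin}
\frac{\Delta c}{c}=[\,l(\omega)-n\,]\frac{\Delta\alpha}{\alpha},\quad
\frac{\Delta\hbar}{\hbar}=[\,2l(\omega)-n\,]\frac{\Delta\alpha}{\alpha},\quad
\frac{\Delta e}{e}=\frac{1+3l(\omega)-2n}{2}\,\frac{\Delta\alpha}{\alpha}.
\ee
For a cavity clock, $n$ is the function $l(\omega)$ of its spacer. The
limits $l\to1$ and $l\to0$, at low and high frequency, are the two regimes
of Ref.~\cite{ant}. Call a ruler {\em positive} if $\nu\ge0$. The radius
of gyration of any body is positive. So is the end-to-end length of the
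uniform bar of Ref.~\cite{sav}, whose odd modes $j$ have weights
$8/\pi^2j^2$. We measure the width of a set of frequencies by
$\int d\omega/\omega$.

(v) {\em For every positive ruler and every real $b$ outside $[0,1]$,}
\be\label{area}
\int_0^\infty\left|\arg\left(1-\frac{l(\omega)}{b}\right)\right|
\frac{d\omega}{\omega}=\frac\pi2\left|\ln\left(1-\frac1b\right)\right| .
\ee
{\em For $G>1$, the frequencies where $|l(\omega)|\ge G$ have total width}
\be\label{gain}
w_G\le\ln\frac{G+1}{G-1},
\ee
{\em and this bound is sharp. For arbitrary notches and $G>\Lambda$,
$w_G\le2\ln[(G+\Lambda)/(G-\Lambda)]$.}

The proof uses the method of Bode's phase-area theorem \cite{bode} and of
bounds on passive media \cite{blg,cm}. Put $F(z)=l(\sqrt z)$. By
Eq.~(\ref{index}), $F$ is analytic off the positive axis, and
${\rm Im}\,F>0$ for ${\rm Im}\,z>0$. It increases from $0$ to $1$ as $z$
runs from $-\infty$ to $0$. Define $\Phi=-\ln(1-F/b)$ for $b>1$, and
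$\Phi=\ln(1-F/b)$ for $b<0$. Then $\Phi$ is analytic off the positive
axis, is positive on the negative axis, and vanishes at $-\infty$. In the
upper half-plane $0<{\rm Im}\,\Phi<\pi$. Any function with these
properties has the Stieltjes representation \cite{kk}
\be
\Phi(z)=\frac1\pi\int_0^\infty
\frac{{\rm Im}\,\Phi(\xi+i0)}{\xi-z}\,d\xi .
\ee
Letting $z\to0^-$, by monotone convergence, and putting $\xi=\omega^2$
gives Eq.~(\ref{area}).

Next add Eq.~(\ref{area}) for $b=G$ and $b=-G$. The angle
$\theta=\arg[(G+l)/(G-l)]$ lies in $[0,\pi]$ and satisfies
\be
\int_0^\infty\theta\,\frac{d\omega}{\omega}=\frac\pi2\ln\frac{G+1}{G-1}.
\ee
The real part of $(G+l)/(G-l)$ has the sign of $G^2-|l|^2$. So
$\theta\ge\pi/2$ almost everywhere that $|l|\ge G$, which proves
Eq.~(\ref{gain}). For equality, take
\be
F=G\,\frac{r-1}{r+1},\qquad
r=\left(\frac{\omega_2^2-z}{\omega_1^2-z}\right)^{1/2},\qquad
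G=\frac{\omega_2+\omega_1}{\omega_2-\omega_1}.
\ee
For ${\rm Im}\,z>0$ the number $r$ lies in the first quadrant, so
${\rm Im}\,F>0$. Also $F$ is positive on the negative axis, with $F(0)=1$
and $F(-\infty)=0$. Hence $F$ comes from a probability measure $\nu$,
which describes a continuum of springs. On $(\omega_1,\omega_2)$ the
number $r$ is imaginary, so $|l|=G$ there. This band has width
$\ln(\omega_2/\omega_1)=\ln[(G+1)/(G-1)]$.

For arbitrary notches, split $\nu$ into its positive and negative parts.
Then $l=m_+l_+-m_-l_-$, where $l_\pm$ come from probability measures and
$m_++m_-\le\Lambda$. If $|l|\ge G$, at least one of $|l_\pm|$ is at least
$G/\Lambda$. Applying Eq.~(\ref{gain}) to each completes the proof.

Two consequences follow. First, take a lossless positive ruler, meaning
that $\nu$ is discrete. Then $l(\omega)$ is real almost everywhere, and
the angle in Eq.~(\ref{area}) is $0$ or $\pi$. For $b>1$, the set where
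$l(\omega)>b$ therefore has width exactly
\be\label{half}
\tfrac12\ln\frac{b}{b-1},
\ee
which is a form of Boole's identity \cite{boole}. The coefficients in
Eq.~(\ref{lin}) change sign at $b=n$ for $c$, at $b=n/2$ for $\hbar$, and
at $b=(2n-1)/3$ for $e$. With a molecular clock, $c$ thus varies with the
sign opposite to Eq.~(\ref{static}) over a total width $\frac12\ln2$, or
half an octave. With a caesium clock, the widths for $c$, $\hbar$ and $e$
are $\frac12\ln\frac43$, $\frac12\ln2$ and $\frac12\ln\frac74$. The
material, shape, temperature and number of modes decide only where these
frequencies lie. With losses, Eq.~(\ref{area}) takes the place of
Eq.~(\ref{half}).

Second, Eq.~(\ref{gain}) limits the resonant enhancement used in
mechanical searches for scalar dark matter \cite{adv,man,sav}. No positive
ruler has a gain above $(\omega_2+\omega_1)/(\omega_2-\omega_1)$
throughout a band $[\omega_1,\omega_2]$. A much larger gain over the same
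band requires notches with a large lever ratio $\Lambda$. This is a
mechanical counterpart of the Bode--Fano limit on electromagnetic dark
matter searches \cite{cha}. It bounds the signal and says nothing about
noise.

In summary, the evolution of $c$, $\hbar$ and $e$ in material units is
given by Eq.~(\ref{main}) at any rate and amplitude of the variation of
$\alpha$. The power laws of Refs.~\cite{ic1,ic2} hold exactly for all
lengths in a ruler only when $1/\alpha$ is linear in time. Otherwise the
constants depend on the history of $\alpha$, within the bounds (\ref{b1})
and (\ref{b2}). For small oscillations this dependence is carried by one
normalized measure, and no choice of material can evade the relations in
(v).

\end{document}
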